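# Random feuilletages collapse: a disproof of the Lionni–Marckert dimension conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lionni and Marckert proposed the $D$-th random feuilletage as a $D$-dimensional analogue of the Brownian map, and conjectured that its Hausdorff dimension is $2^D$. We disprove this for every $D\ge3$. The continuum quotient pseudometric is almost surely identically zero. The discrete feuilletage of size $n$ has diameter at most $n^{1/2^D-\varepsilon}$, and its typical balls of radius $r$ contain at least $r^{2^D+\varepsilon}$ vertices. The proof adapts the shortcut and block-renormalisation arguments of Curien, Hutchcroft and Nachmias for causal maps.

## 1. Introduction

### 1.1 The model

We recall the two constructions of [LM].

**Discrete feuilletages.** Let $T_1$ be a uniform rooted plane tree with $n$ edges. Given $T_j$, put independent uniform $\{-1,0,1\}$ variables on its edges, and label each vertex by their sum along the path from the root. List the labels of the corners in cyclic contour order, starting at the first corner of minimal label. Shift them so that the minimum is $1$, and prepend a $0$. This is the depth-first height sequence of a plane tree $T_{j+1}$.

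The non-root vertices of $T_{j+1}$ correspond to the corners of $T_j$. This gives a map $\pi_j$ from these vertices to the vertices of $T_j$. The graph $R_n[D]$ is obtained from $T_D$ by identifying two vertices whenever they have the same image under $\pi_j\circ\dots\circ\pi_{D-1}$ for some $j$. It has $n+D$ vertices, which correspond to the vertices of $T_1$ and the roots of $T_2,\dots,T_D$.

**Continuum feuilletages.** A continuous function $f$ on the circle $\mathbb R/\mathbb Z$ codes a real tree through the pseudometric
$$d^\circ_f(s,t)=f(s)+f(t)-2\max\Big(\min_{[s,t]}f,\ \min_{[t,s]}f\Big),$$
where $[s,t]$ and $[t,s]$ are the two arcs between $s$ and $t$. Let $S_1$ be a normalised Brownian excursion. Given $S_1,\dots,S_j$, let $S_{j+1}$ be the continuous centred Gaussian process with $S_{j+1}(0)=0$ and
$$\operatorname{Var}\big(S_{j+1}(s)-S_{j+1}(t)\big)=d^\circ_{S_j}(s,t).$$
In [LM] each process is re-rooted at its minimum. We have undone these rotations, so that all the trees share one parametrisation.

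The quotient pseudometric $\mathbf d_D$ of the feuilletage is the largest pseudometric that is bounded by $d^\circ_{S_D}$ and vanishes wherever some $d^\circ_{S_j}$, $j<D$, vanishes.

### 1.2 Previous results

For $D=1$ this space is Aldous's continuum random tree, of dimension $2$. For $D=2$ it is the Brownian map, of dimension $4$ [LG1]. In that case $R_n[2]$ is a random quadrangulation. Its diameter has order $n^{1/4}$ [CS], and it converges after rescaling to the Brownian map [LG2, M].

For general $D$, Lionni and Marckert [LM] proved convergence of the coding processes. They obtained an upper bound of order $n^{1/2^D}$ on the diameter of $R_n[D]$, and conjectured that the Hausdorff dimension of the continuum feuilletage is $2^D$.

Castro and Tanasa [CT] record the conjecture as open for $D\ge3$. They study its discrete form, which says that the distance between two uniform vertices has order $n^{1/2^D}$. For $D=3$ their simulations agree with the value $8$. To my knowledge, the bound of [LM] had not been improved for any $D\geq 3$, even to $o(n^{1/2^D})$.

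### 1.3 New results

**Theorem 1.** For every $D\ge3$ there are $\varepsilon>0$ and $C<\infty$ such that the following hold.

(a) For all $n\geq1$,
$$\mathbb P\big(\operatorname{diam}R_n[D]>n^{1/2^D-\varepsilon}\big)\le C/n .$$

(b) If $x_n$ is a uniform vertex of $R_n[D]$, then for all integers $r\ge1$,
$$\limsup_{n\to\infty}\mathbb P\big(\#\mathrm{Ball}(x_n,r)<r^{2^D+\varepsilon}\big)\le C/r .$$

**Theorem 2.** For every $D\ge3$, almost surely $\mathbf d_D\equiv0$.

Thus both forms of the conjecture are false. The continuum metric space is a single point, and $n^{-1/2^D}R_n[D]$ converges to a point. If $n^{-1/d}R_n[D]$ has a non-trivial limit for some $d$, then $d>2^D$. Allowing paths to travel in all $D$ trees does not help, since any pseudometric bounded by $\min_j d^\circ_{S_j}$ is bounded by $\mathbf d_D$.

### 1.4 Method

Curien, Hutchcroft and Nachmias [CHN] showed that the horizontal metric of a causal map collapses, because at every scale there is some chance that a tall tree provides a shortcut. They also introduced a block renormalisation, which compares distances in a block with distances in its sub-blocks. They used it for lower bounds. We use a block renormalisation to accumulate the savings from shortcuts.

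A related result of Bäumler and Hutchcroft [BH] shows that a non-trivial stationary, scale-invariant gluing of the line, independent over disjoint intervals, has distance exponent below $1$. It does not apply here. We must beat the exponent of a random tree, and our model is not independent over disjoint intervals.

The proof has three steps.

1. Each edge of a tree is traversed at most twice by its contour. This yields a decoupling inequality that replaces independence (Section 2).
2. For $D\ge3$, the first tree provides a shortcut for every geodesic of the $D$-th tree (Section 3).
3. A block renormalisation for the concave cost $\sum(\text{length})^{1-\kappa}$ turns this qualitative fact into a polynomial gain (Section 4).

Besides textbook results, we use the following two facts.

**Finner's inequality** [F]. Suppose $f_1,\dots,f_k\ge0$ are functions of finitely many independent random variables, and each variable is an argument of at most two of the $f_i$. Then $\mathbb E\prod f_i\le\prod(\mathbb Ef_i^2)^{1/2}$.

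**Uniqueness of Gaussian minima** [KP, Lemma 2.6]. Let $G$ be a continuous Gaussian process on a compact metric space, with $\operatorname{Var}(G(s)-G(t))>0$ for $s\ne t$. Then $G$ almost surely has a unique minimiser.

**Notation.** Fix $D\ge3$, and put $H_j=2^{-j}$ and $H=H_D$. For a continuous function $f$ on an interval, put
$$d_f(s,t)=f(s)+f(t)-2\min_{[s\wedge t,\,s\vee t]}f,\qquad \operatorname{osc}(f;I)=\max_If-\min_If .$$

## 2. The free model

We first study a version of the model with no conditioning and no periodicity. It plays the role of the quarter-plane model of [CHN]. We return to feuilletages in Section 5.

### 2.1 Definition

A word in the letters $\uparrow,\downarrow$ defines a piecewise linear height function, started at $0$, with steps $\pm1$. A letter $\uparrow$ is *matched* with the first later letter that returns to its starting height, if there is one. An *edge* of the word is a matched pair or an unmatched letter.

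Let $W_1$ be a uniform word of length $m$. Given $W_1,\dots,W_j$, assign independent uniform variables $\xi_e\in\{-1,0,1\}$ to the edges of $W_j$. Give a letter of $e$ the increment $x=\xi_e$ if it is $\uparrow$, and $x=-\xi_e$ if it is $\downarrow$. Form $W_{j+1}$ by the substitution
$$\text{letter with increment }x\ \longmapsto\ \downarrow^{\,1-x}\,\uparrow. \tag{1}$$
The word on the right has net height $x$ and between one and three letters. We call $W_j$, together with the ancestry of its letters, *level $j$*.

For an integer $t\in[0,m]$, let $\varphi_j(t)$ be the number of letters of $W_j$ that descend from the first $t$ letters of $W_1$. Interpolate $\varphi_j$ linearly. Let $X_j$ be the height function of $W_j$ composed with $\varphi_j$. It is a $3^{j-1}$-Lipschitz function on $[0,m]$.

The increments of matched letters cancel. Hence, for integers $s,t$:

> (∗) Given the first $j$ levels, $X_{j+1}(t)-X_{j+1}(s)$ is a sum of $d_{X_j}(s,t)$ independent uniform $\{-1,0,1\}$ variables.

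For an interval $I$ with integer endpoints, let $\omega_I$ consist of the letters of $W_1$ over $I$ and all their descendants up to level $D$. Whether two letters are matched depends only on the subword from one to the other. So, given the first $j$ levels of the whole model, level $j+1$ of $\omega_I$ is produced from level $j$ of $\omega_I$ by the same rule. In particular, $\omega_I$ is a free model of length $|I|$.

### 2.2 Scaling limit and decoupling

**Lemma 3.** For every $j\le D$ and $p\ge1$ there is $C$ such that, for all $m\geq1$,
$$\mathbb E\operatorname{osc}(X_j;[0,m])^p\le Cm^{pH_j}. \tag{2}$$
Moreover, the processes $X^{(m)}_j(t)=m^{-H_j}X_j(mt)$ converge jointly in law, uniformly on $[0,1]$, to a process $Y=(Y_1,\dots,Y_D)$. Here $Y_1$ is a Brownian motion. Given $Y_1,\dots,Y_j$, the process $Y_{j+1}$ is centred Gaussian, starts at $0$, and satisfies
$$\operatorname{Var}\big(Y_{j+1}(s)-Y_{j+1}(t)\big)=\tfrac23\, d_{Y_j}(s,t).$$

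*Proof.* The bound (2) is standard for $j=1$. Assume it for $j$. By (∗) and the inequality $d_f\le2\operatorname{osc}f$, for $p\geq2$ and integers $s,t$,
$$\mathbb E|X_{j+1}(t)-X_{j+1}(s)|^p\le C\,\mathbb E\,d_{X_j}(s,t)^{p/2}\le C'|t-s|^{pH_{j+1}}.$$
The Lipschitz property extends the resulting bound to real $s,t$. Kolmogorov's criterion with large $p$ then gives (2) for $j+1$, and also tightness.

We identify the limit by induction, starting from Donsker's theorem. Take a fixed linear combination of the values of $X^{(m)}_{j+1}$ at times $\lfloor mt_i\rfloor/m$. Given the first $j$ levels, it is a sum of independent centred variables of size $O(m^{-H_{j+1}})$. By (∗) and polarisation, its conditional variance $V_m$ is a fixed linear combination of values of $\frac23d_{X_j^{(m)}}$. So $V_m$ converges jointly with the first $j$ processes. The conditional characteristic function of the sum is $e^{-\theta^2V_m/2}+o(1)$ in probability, which gives the stated conditional law. ∎

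For $I=[a,b]\subset[0,1]$, put
$$Y^I_j(t)=|I|^{-H_j}\big(Y_j(a+t|I|)-Y_j(a)\big),\qquad t\in[0,1].$$
The recursive description shows that $Y^I$ has the law of $Y$. So does the time reversal $(Y_j(1-\cdot)-Y_j(1))_j$. By (2), each $\operatorname{osc}(Y_j;[0,1])$ has all moments.

**Lemma 4 (decoupling).** Let $I_1,\dots,I_k$ be intervals with integer endpoints and disjoint interiors, and let $F_i\ge0$ be a function of $\omega_{I_i}$. Then
$$\mathbb E\prod_i F_i\le\prod_i(\mathbb EF_i^2)^{1/2}. \tag{3}$$
The same holds for measurable functions $F_i\geq0$ of $Y^{I_i}$, when the $I_i\subset[0,1]$ have rational endpoints and disjoint interiors.

*Proof.* Put $G_i^j=\mathbb E[F_i^2\mid\text{first $j$ levels}]^{1/2}$. It depends only on the first $j$ levels of $\omega_{I_i}$.

Given the first $j$ levels, $G^{j+1}_i$ is a function of those $\xi_e$ for which the edge $e$ of $W_j$ has a letter over $I_i$. An edge has at most two letters. So Finner's inequality, applied conditionally, gives
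$$\mathbb E\prod_iG_i^{j+1}\le\mathbb E\prod_iG_i^j.$$
Now $G_i^D=F_i$, the $G_i^1$ are independent, and $\mathbb EG_i^1\le(\mathbb EF_i^2)^{1/2}$. This proves (3).

Lemma 3 gives the continuum statement for bounded continuous $F_i$. It extends to bounded measurable $F_i$ by approximation in $L^2$, and then to all $F_i\geq0$ by monotone convergence. ∎

### 2.3 Chains

In the discrete model, write $Z=X_D$, and call two integer times $u,v$ *glued* if $d_{X_1}(u,v)=0$. In the continuum model, write $Z=Y_D$, and call $u,v$ glued if $d_{Y_1}(u,v)=0$.

A *chain* in an interval $I$ is a finite sequence of times in $I$, each step of which is declared to be a *jump* or a *leg*. A jump must join glued times, and it has length zero. A leg may join any two times $s,t$, and it has length $d_Z(s,t)$. A leg is *positive* if its length is positive.

Let $\Delta_I(s,t)$ be the infimum of the total lengths of chains in $I$ from $s$ to $t$. Put $\Delta(I)=\sup_{s,t\in I}\Delta_I(s,t)$. Sections 3 and 4 prove the following.

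**Proposition 5.**

(a) In the discrete model, for every $p\ge1$ there are $\varepsilon\in(0,H/2)$ and $C$ such that, for all $m\geq1$,
$$\mathbb P\big(\Delta([0,m])>m^{H-\varepsilon}\big)\le Cm^{-p}.$$

(b) In the continuum model, $\Delta([0,1])=0$ almost surely.

## 3. Every tree geodesic has a shortcut

This section concerns the continuum free model. Call $[u,v]$, with $u<v$, an *excursion interval* if $Y_1(u)=Y_1(v)<Y_1(t)$ for all $t\in(u,v)$. Its endpoints are glued.

The *central excursion* is the excursion interval containing $1/2$ whose level is halfway between $Y_1(1/2)$ and $\max(\min_{[0,1/2]}Y_1,\min_{[1/2,1]}Y_1)$. It is almost surely well defined. For this interval $[u,v]$, put
$$\gamma=Y_{D-1}(v)-\min_{[u,v]}Y_{D-1}.$$

**Lemma 6.** Almost surely:

(a) $\gamma>0$;

(b) on every compact interval, $Y_j$ attains its minimum at no more than $2j+1$ times.

*Proof.* (a) Almost surely each $Y_j$ is non-constant on every non-trivial interval. This follows by induction: if $Y_j(s)\neq Y_j(t)$ for rational $s,t$, then $d_{Y_j}(s,t)>0$, so $Y_{j+1}(s)\ne Y_{j+1}(t)$ almost surely.

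Condition on $Y_1,\dots,Y_{D-2}$. Since $D\ge3$, this determines $[u,v]$. The image of $[u,v]$ in the real tree coded by $Y_{D-2}$ is connected and is not a point. It therefore contains a non-trivial segment starting at the image of $v$. Along this segment, $Y_{D-1}$ is a Brownian motion started at $Y_{D-1}(v)$. So it almost surely takes smaller values.

(b) For $j=1$ this holds because the local minima of Brownian motion have distinct values. Assume it for $j$.

Any finite set of times at mutual $d_{Y_j}$-distance zero consists of minimisers of $Y_j$ on its convex hull. So each class of the relation $\{d_{Y_j}=0\}$ has at most $2j+1$ elements.

Let $I$ be an interval with rational endpoints. Given $Y_1,\dots,Y_j$, the process $Y_{j+1}$ induces a continuous Gaussian process on the compact metric space $I/\{d_{Y_j}=0\}$. By [KP] its minimiser is unique. Hence $Y_{j+1}$ has at most $2j+1$ minimising times in $I$.

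For an arbitrary compact interval, any finite set of interior minimisers lies in a rational subinterval. Adding the two endpoints gives the bound $2j+3$. ∎

Part (a) is the only place where $D\ge3$ is needed. For $D=2$ we would have $\gamma=0$.

For a dyadic interval $I$, let $\gamma(I)$ be the value of $\gamma$ for $Y^I$, and put $\sigma(I)=|I|^{-H}\operatorname{osc}(Z;I)$. Call $I$ *$A$-regular* if $\sigma(I)\le A$ and one of its two halves $I'$ has $\gamma(I')\ge1/A$. A *dyadic line* is a sequence of closed dyadic intervals $I_0\supset I_1\supset\cdots$ in $[0,1]$ with $|I_k|=2^{-k}$.

**Lemma 7.** There is a constant $A$ such that almost surely, for all large $K$ and every dyadic line, at least $3K/4$ of the intervals $I_0,\dots,I_{K-1}$ are $A$-regular.

*Proof.* For $B\ge1$, put
$$Q(I)=\mathbf 1\{\gamma(I)<1/B\}+\Big\lceil\tfrac2H\log_2^+\big(\sigma(I)/B\big)\Big\rceil .$$
We have $\gamma(I)>0$ almost surely, and $\sigma(I)$ has all moments. By dominated convergence we can fix $B$ with $\mathbb E\,2^{32Q(I)}\le2$.

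Given a dyadic line, let $I_i'$ be the half of $I_{i-1}$ other than $I_i$. These intervals have disjoint interiors. Lemma 4 with $F_i=2^{16Q(I_i')}$ and Markov's inequality give
$$\mathbb P\Big(\sum_{i=1}^KQ(I_i')>K/8\Big)\le2^{K/2-2K}.$$
There are $2^K$ choices of $I_0,\dots,I_K$. By Borel–Cantelli, almost surely, for all large $K$ and all lines,
$$\sum_{i=1}^KQ(I_i')\le K/8. \tag{4}$$

Say that $i$ *spoils* $k$ if $0<i-k\le Q(I_i')$. By (4), the indices $i\le2K$ spoil at most $K/4$ values in total. An index $i>2K$ has $Q(I_i')\le i/8$, so it spoils no $k<K$.

Suppose $k$ is not spoiled. Then $Q(I'_{k+1})=0$, so $\gamma(I'_{k+1})\ge1/B$. Also $\sigma(I_i')\le B2^{H(i-k)/2}$ for all $i>k$. Therefore
$$\operatorname{osc}(Z;I_k)\le\sum_{i>k}\operatorname{osc}(Z;I_i')\le2^{-kH}B\sum_{l\ge1}2^{-Hl/2}.$$
So $I_k$ is $A$-regular with $A=B\sum_{l\ge1}2^{-Hl/2}\geq B$. ∎

**Proposition 8.** Almost surely, for all $s,t\in[0,1]$ with $d_Z(s,t)>0$, there is an excursion interval whose endpoints $u,v$, taken in some order, satisfy
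$$d_Z(s,u)+d_Z(v,t)<d_Z(s,t). \tag{5}$$

*Proof.* **Step 1: reduction to countably many events.** Fix dyadic rationals $a<b<c$ in $[0,1]$, and put $\mu(x)=\min_{[a,x]}Z$. Let $E=E_{a,b,c}$ be the event that $\mu(c)<\mu(b)$ and that no excursion interval $[u,v]\subset[b,c]$ satisfies
$$Z(u)+Z(v)<2\mu(u). \tag{6}$$
We claim that it suffices to prove $\mathbb P(E)=0$ for all $a,b,c$.

Split the interval between $s$ and $t$ at a minimiser of $Z$. This splits $d_Z(s,t)$ additively. By the triangle inequality and time reversal, we only need to treat the case $s<t$ and $Z(s)>Z(t)=\min_{[s,t]}Z$.

In that case, choose dyadic $a<b<c$ in $(s,t)$ at which the running minimum from $s$ takes three distinct values. Then $\mu(x)=\min_{[s,x]}Z$ for $x\in[b,c]$, and $\mu(c)<\mu(b)$. If $E_{a,b,c}$ fails, some excursion interval $[u,v]\subset[b,c]$ satisfies (6), and
$$d_Z(s,u)+d_Z(v,t)=Z(s)+Z(u)-2\mu(u)+Z(v)-Z(t)<Z(s)-Z(t).$$
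This is (5).

**Step 2: trials at one scale.** Call $\tau$ a *record time* if $Z(\tau)=\mu(\tau)$. Let $N_k$ be the number of $A$-regular dyadic intervals of length $2^{-k}$ that lie in $[b,c]$ and contain a record time. We show that there is $q=q(A,D)\in(0,1)$ such that
$$\mathbb P(E\cap\{N_k\ge l\})\le(1-q)^l\qquad\text{for all }k,l. \tag{7}$$

Condition on $Y_1,\dots,Y_{D-1}$, and write $g=Y_{D-1}$. List from left to right the dyadic intervals in $[b,c]$ of length $2^{-k}$ that have a half with $\gamma\ge1/A$. In the $i$-th of them, let $[u_i,v_i]$ be the central excursion of such a half. Let $w_i$ be a minimiser of $g$ on $[u_i,v_i]$. These times are deterministic under the conditioning.

For $x\le w_i$ we have $d_g(x,v_i)=d_g(x,w_i)+d_g(w_i,v_i)$. So $Z(v_i)-Z(w_i)$ is uncorrelated with every $Z(w_i)-Z(x)$, $x\le w_i$. It is therefore independent of $Z|_{[0,w_i]}$. Its variance is
$$\tfrac23\big(g(v_i)-g(w_i)\big)\ge\tfrac2{3A}\,2^{-2H(k+1)}.$$

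Define the events
$$\mathcal A_i=\{Z(u_i)+Z(w_i)-2\mu(u_i)\le2A2^{-kH}\},\qquad \mathcal B_i=\{Z(v_i)-Z(w_i)<-2A2^{-kH}\}.$$
The event $\mathcal A_i$, and all events with smaller index, are determined by $Z|_{[0,w_i]}$. The event $\mathcal B_i$ is independent of this restriction. By the variance bound, its probability is at least some $q(A,D)>0$. Successive conditioning gives
$$\mathbb E\prod_i\Big(\mathbf 1_{\mathcal A_i^c}+\frac{\mathbf 1_{\mathcal A_i\cap \mathcal B_i^c}}{1-q}\Big)\le1 .$$

On $\mathcal A_i\cap\mathcal B_i$, inequality (6) holds. So on $E$ the product equals $(1-q)^{-\#\{i:\ \mathcal A_i\text{ holds}\}}$.

Finally, if an interval $I\subset[b,c]$ contains a record time, then $\mu\ge\min_IZ$ throughout $I$. If $I$ is also $A$-regular, then it appears in our list and its event $\mathcal A_i$ holds. This proves (7).

**Step 3: averaging over scales.** On $E$ there are infinitely many record times in $(b,c)$. Choose $2l$ of them, and a dyadic line converging to each. For large $k$, the $k$-th intervals of these lines are distinct and lie in $[b,c]$.

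By Lemma 7, for large $K$ these lines contain at most $lK/2$ irregular intervals in generations $k<K$. So at most $K/2$ of these generations have more than $l$ irregular intervals. Hence, almost surely on $E$,
$$\liminf_{K\to\infty}\frac1K\#\{k<K:N_k\ge l\}\ge\frac12 .$$
Fatou's lemma and (7) give $\mathbb P(E)\le2(1-q)^l$. Let $l\to\infty$. ∎

## 4. Block renormalisation

The definitions and deterministic statements of this section apply to both free models.

### 4.1 Cutting legs

Let an interval be divided into $\nu$ closed subintervals, called *cells*. A chain is *subordinate* to this division if each of its positive legs has both endpoints in a single cell.

**Lemma 9.** Any two times $s,t$ are joined by a subordinate chain with no jumps, with total length $d_Z(s,t)$, and with at most $2\nu$ positive legs.

*Proof.* Assume $s<t$, and let $z$ minimise $Z$ on $[s,t]$. We join $s$ to $z$. The part from $z$ to $t$ is symmetric.

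Let $s=x_0<x_1<\dots<x_k=z$ consist of $s$, $z$ and the cell boundaries between them. Put $\mu_i=\min_{[s,x_i]}Z$. Say that $[x_{i-1},x_i]$ *contributes* if $\mu_i<\mu_{i-1}$. In that case, take the leg from the first time in $[x_{i-1},x_i]$ at which $Z=\mu_{i-1}$ to the first time in it at which $Z=\mu_i$. This leg has length $\mu_{i-1}-\mu_i$.

These lengths sum to $d_Z(s,z)$. The legs are linked to one another, and to $s$ and $z$, by legs of length zero. ∎

Put $M=8D+8$. A *run* is an interval divided into cells of equal length. In the discrete model we require the cells to have integer endpoints. A run is *$\eta$-nice* if every pair $s,t$ in it satisfies at least one of the following.

**(i)** There is a subordinate chain in the run from $s$ to $t$ with no jumps, total length $d_Z(s,t)$, and at most $M$ positive legs.

**(ii)** There are glued times $u,v$ in the run with $d_Z(s,u)+d_Z(v,t)\le(1-\eta)\,d_Z(s,t)$.

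Niceness of a run $I$ depends only on $\omega_I$, or on $Y^I$. In the continuum it is a closed, hence measurable, condition, by compactness. It is important that $M$ does not depend on the number of cells.

**Lemma 10.** For every integer $\Lambda\geq2$ and every $\delta>0$ there are $\eta\in(0,1)$ and an integer $\ell_0$ with the following property. Every continuum run with at most $\Lambda$ cells is $\eta$-nice with probability at least $1-\delta$. So is every discrete run with at most $\Lambda$ cells of length $\ell\ge\ell_0$.

*Proof.* Fix the number $\nu\le\Lambda$ of cells, and rescale the run to $[0,1]$. By Lemma 3 and Skorokhod's theorem, we may assume that $X^{(\nu\ell)}\to Y$ uniformly, almost surely, as $\ell\to\infty$. It is enough to find, almost surely, a random $\eta>0$ such that the limit and all but finitely many of the approximations are $\eta$-nice.

Write $Z=Y_D$, and let $Z'$ denote either $Z$ or $X_D^{(\nu\ell)}$. Choose $\rho>0$ such that $3\rho$ is less than every non-zero difference between the minima of $Z$ on two cells. Take $\ell$ so large that $\|Z'-Z\|_\infty\le\rho/8$.

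*Pairs with $d_{Z'}(s,t)\le\rho$.* Apply the construction of Lemma 9 to $Z'$, and consider the part from $s$ to $z$. The intervals $[x_{i-1},x_i]$ with $1<i<k$ are whole cells. If $J$ and $J'$ are two of them and $J$ contributes, then
$$\min_JZ'\le Z'(s)\le Z'(z)+\rho\le\min_{J'}Z'+\rho.$$
Hence $\min_JZ\le\min_{J'}Z+3\rho$. By the choice of $\rho$, this forces $\min_JZ\le\min_{J'}Z$.

So each of these cells that contributes contains a minimiser of $Z$ on $[x_1,x_{k-1}]$. By Lemma 6(b), there are at most $2(2D+1)$ such cells. Counting the two end intervals, and then the part from $z$ to $t$, we get at most $2(4D+4)=M$ positive legs. Thus (i) holds.

*Pairs with $d_{Z'}(s,t)>\rho$.* These lie in the compact set $\mathcal K=\{(s,t):d_Z(s,t)\ge\rho/2\}$. By Proposition 8 and compactness, there are $\theta>0$ and finitely many pairs $(u_i,v_i)$ of excursion endpoints such that
$$\min_i\big[d_Z(s,u_i)+d_Z(v_i,t)\big]\le d_Z(s,t)-\theta\qquad\text{on }\mathcal K. \tag{8}$$

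The endpoints of any excursion interval $[u,v]$ are limits of discrete glued pairs. Indeed, fix a small $\zeta>0$ and write $m=\nu\ell$. For large $\ell$ there is an integer $y$ with
$$\max\big(X_1(mu),X_1(mv)\big)<y<\min_{[m(u+\zeta),\,m(v-\zeta)]}X_1 .$$
Consider the last visit of $X_1$ to $y$ before $m(u+\zeta)$, and its first visit after $m(v-\zeta)$. These are glued integer times, within $\zeta m$ of $mu$ and $mv$ respectively.

Hence, for large $\ell$, (8) holds for $Z'$ with glued pairs of the corresponding model, and with $\theta/2$ in place of $\theta$. Since $d_{Z'}\le\max d_Z+\rho$, property (ii) holds with $\eta=\theta/(2\max d_Z+2\rho)$. ∎

### 4.2 The recursion

Fix $\Lambda\geq2$ and $\eta\in(0,1)$. Choose $\kappa\in(0,1)$ so small that
$$(4\Lambda)^\kappa(1-\eta)^{1-\kappa}\le1. \tag{9}$$
Define the *energy* of a chain to be the sum of $(\text{length})^{1-\kappa}$ over its legs. By Hölder's inequality, a chain with at most $k$ positive legs and total length $L$ has energy at most $k^\kappa L^{1-\kappa}$.

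Divide an interval $I$ into $\Lambda$ equal *children*, and repeat this for $K$ generations. Call all the resulting intervals *blocks*, with $I$ in generation $0$. A *run of a block* is a non-empty union of consecutive children, with these children as its cells.

A block of generation less than $K$ is *bad* if it has two runs, with no child in common, neither of which is $\eta$-nice. Let $\beta$ be the largest number of bad blocks on a line of descent. Let $\Omega$ be the largest oscillation of $Z$ on a block of generation $K$.

**Lemma 11.** For all $s,t\in I$,
$$\Delta_I(s,t)\le\big(2\Omega\,(6M)^K\Lambda^\beta\big)^\kappa\,d_Z(s,t)^{1-\kappa}. \tag{10}$$

*Proof.* First consider a leg in an $\eta$-nice run with at most $\Lambda$ cells. We can replace it by a subordinate chain while multiplying its energy by at most $M^\kappa$. In case (i) this is Hölder's inequality. In case (ii), use the jump, and cut the two new legs by Lemma 9. This gives at most $4\Lambda$ positive legs, so by (9) the energy does not increase.

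Next consider a leg in a block that is not bad. The non-nice runs of this block are pairwise intersecting intervals of children. So some child $J$ belongs to all of them; if there are none, take any child. The parts of the block to the left and right of $J$ are empty or are nice runs.

Cut the leg by Lemma 9 along this division into at most three parts. This multiplies the energy by at most $6^\kappa$. Then apply the previous paragraph in the two outer parts. We obtain a chain subordinate to the children, at a total factor of at most $(6M)^\kappa$.

In a bad block, Lemma 9 alone gives such a chain, at a factor of at most $(2\Lambda)^\kappa\le(6M\Lambda)^\kappa$.

By induction on $K$, the times $s$ and $t$ are joined by a chain subordinate to generation $K$ whose energy is at most $((6M)^K\Lambda^\beta)^\kappa d_Z(s,t)^{1-\kappa}$. Each of its legs has length at most $2\Omega$. So its total length is at most $(2\Omega)^\kappa$ times its energy. ∎

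### 4.3 Proof of Proposition 5

Fix $p\ge1$, and choose the constants in the following order.

1. Choose $\Lambda$ with $6M\le\Lambda^{H/4}$.
2. Choose $\delta\in(0,1)$ with $2\Lambda^3\delta^{H/8}\le\Lambda^{-p}$.
3. Take $\eta$ and $\ell_0$ from Lemma 10.
4. Take $\kappa$ satisfying (9).

Let $I=[0,1]$ in the continuum model. In the discrete model, let $I$ have integer endpoints and length $\ell_0\Lambda^K$.

Suppose that $\beta\ge HK/4$, and take a line of descent $I_0\supset\dots\supset I_K$ that attains $\beta$. Each bad $I_k$ has a non-nice run that does not contain $I_{k+1}$. These runs have disjoint interiors.

There are $\Lambda^K$ lines of descent. For each of them, there are at most $(2\Lambda^2)^K$ ways to select at most one run per generation. By Lemmas 4 and 10, a given family of at least $HK/4$ runs with disjoint interiors consists entirely of non-nice runs with probability at most $\delta^{HK/8}$. Therefore
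$$\mathbb P(\beta\ge HK/4)\le(2\Lambda^3\delta^{H/8})^K\le\Lambda^{-pK}. \tag{11}$$
Outside this event, (10) gives
$$\Delta(I)\le\big(2\Omega\,\Lambda^{HK/2}\big)^\kappa\big(2\operatorname{osc}(Z;I)\big)^{1-\kappa}. \tag{12}$$

**Discrete model.** Let $m$ be large, and let $K$ be maximal with $\ell_0\Lambda^K\le m$. Cover $[0,m]$ by at most $\Lambda$ subintervals of length $\ell_0\Lambda^K$ with integer endpoints. In each of them, $\Omega\le3^{D-1}\ell_0$.

By (11) and (2), with probability at least $1-Cm^{-p}$, the bound (12) holds in each subinterval and $\operatorname{osc}(Z;[0,m])\le m^{H+\kappa H/8}$. On this event,
$$\Delta([0,m])\le Cm^{\kappa H/2+(1-\kappa)(H+\kappa H/8)}\le Cm^{H-3\kappa H/8}.$$
This proves (a) with $\varepsilon=\kappa H/4$, after enlarging $C$ to cover small $m$.

**Continuum model.** The variable $\operatorname{osc}(Z;[0,1])$ has all moments. So scaling and a union bound show that $\mathbb P(\Omega>\Lambda^{-3HK/4})$ is summable in $K$. By (11), (12) and Borel–Cantelli, almost surely, for all large $K$,
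$$\Delta([0,1])\le\big(2\Lambda^{-HK/4}\big)^\kappa\big(2\operatorname{osc}(Z;[0,1])\big)^{1-\kappa}.$$
Letting $K\to\infty$ proves (b). ∎

## 5. Back to feuilletages

### 5.1 Comparison with the free model

Let $W_1$ now be the contour word of $T_1$, which is a uniform Dyck word of length $2n$.

Suppose that the label changes by $x$ from one corner of $T_j$ to the next. Between the first visits to the two corresponding vertices, the contour of $T_{j+1}$ takes $1-x$ steps down and then one step up. This remains true when we pass cyclically from the last vertex of $T_{j+1}$ to its first non-root vertex.

So if we apply (1) with the label increments of $T_j$, then $W_{j+1}$ is a cyclic shift of the contour word of $T_{j+1}$. Define $\varphi_j$, $X_j$, $\omega_I$ and $\Delta(I)$ from these words as before.

Regard $R_n[D]$ as a metric graph with edges of unit length. For $t\in[0,2n]$, let $P(t)$ be the image in $R_n[D]$ of the point of $T_D$ visited at position $\varphi_D(t)$ of $W_D$. The map $P$ is onto and $3^{D-1}$-Lipschitz.

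Matched letters traverse the same edge, so the distance between $P(s)$ and $P(t)$ is at most $d_{X_D}(s,t)$. For an integer $t$, position $\varphi_{j+1}(t)$ is the first visit to the vertex of $T_{j+1}$ that corresponds to the corner of $T_j$ at position $\varphi_j(t)$. Thus $P(t)$ is the vertex of $R_n[D]$ that corresponds to the vertex of $T_1$ at corner $t$. In particular, glued times have the same image. Hence
$$\operatorname{diam}P(I)\le\Delta(I). \tag{13}$$

Let $\tau_j\in[0,2n)$ be the time at which $W_j$ passes the root corner of $T_j$. Thus $\tau_1=0$, and $\tau_j$ is determined before the labels of $T_j$ are sampled. Call an interval $I$ with integer endpoints *clean* if its interior contains none of $\tau_1,\dots,\tau_{D-1}$.

If $\tau_j$ is not in the interior of $I$, then the part of $W_j$ over $I$ is a contiguous subword of the contour word of $T_j$. Two of its letters then traverse the same edge exactly when they are matched. In that case, level $j+1$ of $\omega_I$ is produced by the rule of the free model.

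Integrating out the levels $D,D-1,\dots,2$ in turn gives, for any set $\mathcal E$ of configurations,
$$\mathbb P(\omega_I\in\mathcal E,\ I\text{ clean})\le\sum_w\mathbb P(W_1|_I=w)\;\mathbb P_{\rm free}(\mathcal E\mid W_1=w). \tag{14}$$

### 5.2 Proof of Theorem 1

(a) There are at least $c\,4^nn^{-3/2}$ Dyck words of length $2n$. So $\mathbb P(W_1|_I=w)\le Cn^{3/2}2^{-|I|}$, and the right side of (14) is at most $Cn^{3/2}\,\mathbb P_{\rm free}(\mathcal E)$.

Apply Proposition 5(a) with $p=10/H$, and take a union bound over the $O(n^2)$ intervals. With probability at least $1-Cn^{2+3/2-5}$, every clean interval with $|I|\ge n^{H/2}$ satisfies $\Delta(I)\le(2n)^{H-\varepsilon}$.

Cut $[0,2n]$ at the points $\lfloor\tau_j\rfloor$ and $\lceil\tau_j\rceil$, $j<D$. This gives at most $2D$ intervals, each of which is clean or has length $1$. Use (13) for the long intervals and the Lipschitz bound for the short ones. We obtain
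$$\operatorname{diam}R_n[D]\le2D\big((2n)^{H-\varepsilon}+3^{D-1}n^{H/2}\big).$$
Decreasing $\varepsilon$ and increasing $C$ proves (a).

(b) Fix $m$, and take $\varepsilon$ from Proposition 5(a) with $p=1$. Append $\downarrow$ to $W_1$ and apply a uniform cyclic shift. By the cycle lemma, the result is uniform among words with $n$ letters $\uparrow$ and $n+1$ letters $\downarrow$. So for each word $w$ of length $m$, as $n\to\infty$,
$$\sum_{a=0}^{2n-m}\mathbb P(W_1|_{[a,a+m]}=w)\le(2n+1)\big(2^{-m}+o(1)\big).$$

Call a corner $a\in\{0,\dots,2n-1\}$ *exceptional* if $a>2n-m$, or $[a,a+m]$ is not clean, or $\Delta([a,a+m])>m^{H-\varepsilon}$. By (14), the expected number of exceptional corners is at most
$$Dm+(2n+1)\big(C/m+o(1)\big).$$

Any $m$ consecutive contour steps visit at least $m/2$ distinct vertices of $T_1$, and these remain distinct in $R_n[D]$. So by (13), if $a$ is not exceptional, the ball of radius $m^{H-\varepsilon}$ around $P(a)$ has at least $m/2$ vertices. All but $D-1$ vertices of $R_n[D]$ have the form $P(a)$ for some corner $a$. Hence
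$$\limsup_{n\to\infty}\mathbb P\big(\#\mathrm{Ball}(x_n,m^{H-\varepsilon})<m/2\big)\le2C/m .$$

Take $m=\lfloor r^{1/(H-\varepsilon)}\rfloor\geq r$. Since $1/(H-\varepsilon)>2^D$, this proves (b) after adjusting the constants. ∎

### 5.3 Proof of Theorem 2

Multiply the $S_j$, $j\geq2$, by suitable positive constants, so that the conditional variances become $\frac23d^\circ_{S_j}$. This only multiplies $\mathbf d_D$ by a constant. Let $\tau_j\in[0,1)$ be the first global minimiser of $S_j$, so that $\tau_1=0$.

Let $I\subset(0,1)$ be a compact interval with rational endpoints. Call it clean if it contains none of $\tau_1,\dots,\tau_{D-1}$. If $\tau_j\notin I$, then $d^\circ_{S_j}=d_{S_j}$ on $I\times I$. In that case, the increments of $S_{j+1}$ on $I$ have the same conditional law as in the free model.

The law of the increments of $S_1$ on $I$ is absolutely continuous with respect to Wiener measure. Integrate out the levels as in (14). It follows that any null event for the increments of the free model on $I$ is also null for $(S_1,\dots,S_D)$, on the event that $I$ is clean.

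We always have $d^\circ_{S_D}\le d_{S_D}$, and $\mathbf d_D$ vanishes on pairs glued by $S_1$. So Proposition 5(b) shows that almost surely $\mathbf d_D$ vanishes on $I\times I$ for every clean rational interval $I$.

Thus $\mathbf d_D$ vanishes within each of the finitely many open arcs cut out by $\tau_1,\dots,\tau_{D-1}$. It is continuous, because it is a pseudometric bounded by $d^\circ_{S_D}$. So it vanishes within each closed arc. By the triangle inequality, it vanishes on the whole circle. ∎

## 6. What remains open

The constant $\varepsilon$ comes from a compactness argument. It is not explicit and may be very small, so Theorem 1 is compatible with finite-size estimates close to $8$, such as those of [CT].

We do not determine the true distance exponent of $R_n[D]$, and we do not prove a polynomial lower bound on its diameter. Theorem 2 concerns the quotient pseudometric and makes no claim about the quotient topology. It remains possible that $R_n[D]$ has a non-trivial scaling limit under a smaller normalisation. By Theorem 2, the metric of such a limit cannot be the one obtained by gluing the $D$-th continuum tree, as it is for the Brownian map.
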